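# Multi-H diagrams in Regge asymptotics: from the gravitational BFKL equation to saturation in shockwave collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leading rapidity logarithms of the classical gravitational eikonal come from multi-H diagrams, which have so far been computed through four loops. We obtain the whole tower from a Hamilton–Jacobi equation and solve it to all orders for the collision of two coaxial shockwaves. The resummed elastic probability respects unitarity at every rapidity $Y$ and decreases monotonically to $e^{-\pi Gs/\hbar}$, whatever the shape of the sources. A saturation radius $r_s=2G\sqrt{sY/\pi}$ emerges, and the eikonal becomes universal once $r_s$ exceeds the size of the sources. For point particles at nonzero impact parameter, we recover the double-H diagram and compute the triple-H diagram, which gives the leading logarithm at six loops (7PM).

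## 1 Introduction

A basic question about any high energy collision is what limits the growth of radiation with rapidity. In QCD, BFKL evolution builds up strong classical fields, and the growth saturates at an emergent transverse scale. Gravity has its own BFKL equation, derived by Lipatov [1]. In their lectures on the double copy between the two theories, Raj and Venugopalan [2] solve for two reggeized gravitons and derive the emission vertex at first order in each of two colliding shockwaves. They leave the classical series at orders $G^3,G^5,\dots$ to future work, and ask whether rapidity evolution in gravity generates a scale like the one in QCD.

That series is the multi-H tower, in which $n$ gravitons, ordered in rapidity, join $n+1$ reggeons into a tree. Amati, Ciafaloni and Veneziano (ACV) computed $n=1$ [3]. Rothstein and Saavedra derived the tower from a rapidity renormalization group [4], and it was recast in shockwave language in [5]. Alessio et al. computed $n=2$ and named the triple-H diagram and the all-order sum as open problems [6]. The radiative amplitudes have since reached the same order [7,8]. Other recent work treats the opposite regime of one light and one heavy source [9].

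The closest earlier resummation is the reduced action model of ACV, which was solved for axisymmetric sources in [10,11]. It keeps one graviton polarization and has no rapidity ordering, so it does not give the coefficients of $Y^n$. Tree graphs in rapidity were summed by classical field equations in QCD by Braun [12], and we use the same idea here.

We write the classical elastic $S$-matrix as

$$
S=e^{2i\delta}=e^{-i\alpha F},\qquad \alpha=\frac{Gs}{\hbar},\qquad \lambda=-i\tau,\qquad \tau=\frac{R^2Y}{\pi},\qquad R=2G\sqrt s ,
\tag{1.1}
$$

with $Y=\ln(s/|t|)$. The multi-H tower is the series $F=\sum_n\lambda^nF_n$. Section 2 derives the equation that generates it. Section 3 sums it for coaxial sources and shows that

$$
F=C+\int\ln(u+\lambda)\,d\nu(u),
\tag{1.2}
$$

where $\nu$ is a probability measure on $u>0$ and the real constant $C$ does not depend on the sources. Section 4 computes $F_3$ for point particles; the result is Eq. (4.16).

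Our starting point is the published leading logarithmic evolution equation, and all our statements concern that approximation.

## 2 The classical limit of gravitational BFKL evolution

### 2.1 The Lipatov vertex in complex coordinates

We use a complex transverse coordinate $z$ and the notation

$$
\Delta=\partial\bar\partial,\qquad \langle f\rangle=\int\frac{d^2z}{\pi}f,\qquad \{f,g\}=\partial f\,\bar\partial g-\bar\partial f\,\partial g .
$$

A shockwave with unit-normalized energy density $\rho_A$ has the profile $A_0(z)=\int d^2z'\rho_A(z')\ln|z-z'|^2$, and likewise for $B_0$. Up to the constant Coulomb phase, the leading eikonal is $F_0=\langle A_0\Delta B_0\rangle$.

In light cone gauge, the vertex that fuses reggeons $k_1,k_2$ into a graviton $k=k_1+k_2$ is [1,2]

$$
C_{ij}=2\Big(k_{2i}-k_i\frac{|k_2|^2}{|k|^2}\Big)\Big(k_{2j}-k_j\frac{|k_2|^2}{|k|^2}\Big)-2k_ik_j\frac{|k_1k_2|^2}{|k|^4}.
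$$

It is traceless. Treating momenta as complex numbers, its helicity component is

$$
C_{11}-C_{22}+2iC_{12}=2\,\frac{\bar k_1^2k_2^2-|k_1k_2|^2}{\bar k^2}.
$$

The numerator and its conjugate are the Fourier symbols of the currents

$$
J(A,B)=\partial^2A\,\bar\partial^2B-\Delta A\,\Delta B=\{\partial A,\bar\partial B\},\qquad \tilde J(A,B)=J(B,A).
\tag{2.1}
$$

The real part of $J$ is the ACV current [10]. The bracket is that of area-preserving diffeomorphisms, familiar from the self-dual double copy [13].

Sewing two vertices and summing over both helicities gives one rung,

$$
\mathcal H(A,B)=\tfrac12\,(J,\tilde J),\qquad (J,J')\equiv\langle\Delta^{-1}J\;\Delta^{-1}J'\rangle .
\tag{2.2}
$$

We will write $\psi=\Delta^{-2}J$ and $\phi=\Delta\psi$, with tildes for $\tilde J$.

### 2.2 Derivation of the Hamilton–Jacobi equation

We take the evolution equation of [4,5] in the form of Eqs. (3.5)–(3.9) of [8]. The projectile is an exponential of the reggeon field. It evolves with a Hamiltonian that conserves reggeon number and has two terms: the Regge trajectory, and a two-body term given by the product of Lipatov vertices.

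Contraction with the exponential describing the target replaces the reggeon field by a multiple of $B_0$. As a functional of $B_0$, the $S$-matrix therefore obeys

$$
\partial_\lambda S=-i\alpha\,:\!\mathcal H\Big(\frac i\alpha\Delta^{-1}\frac{\delta}{\delta B_0},B_0\Big)\!:S+\text{trajectory term},
$$

where the derivatives are ordered to the right. The normalization of $\lambda$ in Eq. (1.1) is fixed by the H diagram, as we check in Sec. 4.1.

Now insert $S=e^{-i\alpha F}$. The trajectory and the second derivatives of $F$ contribute at relative order $1/\alpha$. At leading order,

$$
\partial_\lambda F=\mathcal H(A,B_0),\qquad\text{where}\quad \delta F=\langle A\,\Delta\,\delta B_0\rangle .
\tag{2.3}
$$

This equation fixes each $F_n$ in terms of lower orders, and its iteration generates the ordered trees.

To expand it, write $A=A_0+\lambda A_1+\lambda^2A_2+\dots$, and evaluate derivatives of $\mathcal H$ at $(A_0,B_0)$. Then

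$$
\Delta A_1=\frac{\delta\mathcal H}{\delta B},\qquad \Delta B_1\equiv\frac{\delta\mathcal H}{\delta A},\qquad F_1=\mathcal H(A_0,B_0),\qquad F_2=\tfrac12\langle A_1\Delta B_1\rangle .
\tag{2.4}
$$

At the next order, $3F_3=\mathcal H(A_1,B_0)+\langle A_2\Delta B_1\rangle$. The last term is the derivative of $F_2$ with respect to $B_0$ in the direction $B_1$. Since $\mathcal H$ is quadratic in each argument,

$$
F_3=\tfrac13\mathcal H(A_1,B_0)+\tfrac13\mathcal H(A_0,B_1)+\tfrac16\mathcal H_{AB}(A_1,B_1),
\tag{2.5}
$$

where $\mathcal H_{AB}$ is the mixed second derivative. Thus the triple-H diagram needs only the fields after one step of evolution.

### 2.3 Infrared logarithms

The current $J$ has zero total charge. Its dipole moments are $\langle\bar zJ\rangle=P$ and $\langle zJ\rangle=-\bar P$, where $P=\langle\partial A\,\Delta B\rangle$ is proportional to the momentum transfer. At large $z$,

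$$
\phi\simeq\frac{\bar P}{z}-\frac P{\bar z},\qquad \tilde\phi\simeq-\phi .
\tag{2.6}
$$

The integral in Eq. (2.2) over a large disc then grows as the logarithm of the radius. This is Weinberg's divergence. We define $(J,J')$ by replacing the radius in this logarithm with a fixed length $\ell$, which preserves translation invariance.

By Eq. (2.6), $\partial\mathcal H/\partial\ln\ell^2=|P|^2$. Because $P$ generates translations, it is conserved along the characteristics of Eq. (2.3). It equals $\partial_bF$ for a target centered at $z=b$. Integrating over the evolution gives, to all orders,

$$
\frac{\partial F}{\partial\ln\ell^2}=\lambda\,\partial_bF\,\partial_{\bar b}F .
\tag{2.7}
$$

It is therefore enough to compute $F$ at one value of $\ell$.

## 3 Coaxial shockwave collisions to all orders

### 3.1 Reduction to a radial equation

Let both sources be symmetric about the same axis. Then $P=0$ and there is no infrared divergence. Put $\sigma=|z|^2$, and let $m_A=\sigma\,dA_0/d\sigma$ and $m_B=\sigma\,dB_0/d\sigma$ be the fractions of energy inside the radius $\sqrt\sigma$.

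We regard $m=m_Am_B$ as a function of $x=1/\sigma$. It decreases from 1 to 0, so $d\mu=-dm$ is a probability measure. We assume that the sources lie within a radius $a$ and that $M$ below is finite:

$$
m(x)=1\ \ \text{for }x<x_1\equiv a^{-2},\qquad M\equiv\int_0^\infty m\,dx<\infty .
\tag{3.1}
$$

This covers any two bounded densities of compact support, and also a particle passing through a ring. The angular average of $\ln|z-z'|^2$ is $\ln\max(\sigma,\sigma')$, so $F_0=-\int\ln x\,d\mu$.

By rotation and reflection symmetry, Eq. (2.3) closes on axisymmetric fields. For such fields, set $n=(dA/d\sigma)(dB/d\sigma)$. Equation (2.1) gives $J=\tilde J=-d(\sigma n)/d\sigma$, hence $\phi=\int_\sigma^\infty n\,d\sigma'$ and

$$
\mathcal H=\frac12\iint n(\sigma)\,n(\sigma')\min(\sigma,\sigma')\,d\sigma\,d\sigma' .
\tag{3.2}
$$

The rung depends on the two fields only through their product $n$. This is what makes the problem solvable.

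Consider the functional

$$
F=F_0+\int_0^\infty dx\left[\frac mx\big(1-e^{-\Theta}\big)-\frac{\Theta'^2}{2\lambda}\right],
\tag{3.3}
$$

with a prime denoting $d/dx$, evaluated at its stationary point with $\Theta(0)=0$. The stationarity condition is

$$
x\,\Theta''=-\lambda\,m\,e^{-\Theta},\qquad \Theta(0)=0,\qquad \Theta'(\infty)=0 .
\tag{3.4}
$$

Equivalently,

$$
\Theta=\lambda Ke^{-\Theta},\qquad (Kf)(x)=\int_0^\infty\min(1,x/x')\,m(x')f(x')\,dx' .
\tag{3.5}
$$

We now verify that Eq. (3.3) solves Eq. (2.3). By stationarity,

$$
\delta F=-\int\delta m\;e^{-\Theta}\frac{dx}x,\qquad \partial_\lambda F=\frac1{2\lambda^2}\int\Theta'^2dx .
\tag{3.6}
$$

The first relation identifies the evolved field as $\sigma\,dA/d\sigma=m_Ae^{-\Theta}$, so that $n=me^{-\Theta}/\sigma^2$. Substituting into Eq. (3.2) and using Eqs. (3.5) and (3.4),

$$
\mathcal H=\frac1{2\lambda}\int\frac mx\,e^{-\Theta}\,\Theta\,dx=\frac1{2\lambda^2}\int\Theta'^2dx=\partial_\lambda F .
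$$

Also $F=F_0$ at $\lambda=0$. The power series solution of Eq. (2.3) is unique, so **Eqs. (3.3) and (3.4) sum every multi-H diagram**.

There is a simpler expression for the derivative. Multiply Eq. (3.4) by $\Theta'$ and integrate by parts on both sides. The boundary terms containing $\Theta'$ vanish, since $\Theta'=O(\ln x)$ at zero and $\Theta'=o(1/x)$ at infinity. We obtain

$$
\lambda\,\partial_\lambda F=1-E(\lambda),\qquad E(\lambda)=\int e^{-\Theta}d\mu .
\tag{3.7}
$$

### 3.2 Solution in the cut plane

The physical $\lambda$ is imaginary and can be large, so we need to continue the series. We work with continuous functions on $[0,\infty]$, with the supremum norm.

The operator $K$ has norm $M$. Its kernel increases with $x$, so $|Kf(x)-Kf(y)|\le\|f\|\,|K1(x)-K1(y)|$, and $K$ is compact. For

$$
|\lambda|<\lambda_0\equiv\frac1{eM},
$$

Eq. (3.5) is a contraction on the unit ball. The multi-H series therefore converges in this disc.

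Next fix a ray $\arg\lambda=\theta$ with $0\le\theta<\pi$, and write $\Theta=p+iq$. Call a solution *admissible* if $0\le q\le\theta$ everywhere. For an admissible solution, $\lambda e^{-\Theta}$ has phase $\theta-q\in[0,\theta]$. This has three consequences.

*(i) The solution is bounded.* By Eq. (3.5), $\Theta$ lies in the convex sector $0\le\arg\Theta\le\theta$. Hence $p\ge0$ if $\theta\le\pi/2$. If $\theta>\pi/2$, the condition $q\le\theta$ gives $p\ge\theta\cot\theta$. In both cases $\|\Theta\|\le c_\theta M|\lambda|$, with $c_\theta$ depending only on $\theta$.

*(ii) The linearized equation is invertible.* Suppose $f+\lambda K(e^{-\Theta}f)=0$. Then $xf''=\lambda me^{-\Theta}f$ and $f(0)=0$, so

$$
\int|f'|^2dx+\int\frac mx\,\lambda e^{-\Theta}|f|^2dx=0 .
$$

The second integral lies in the same sector, which contains no negative number. Thus $f=0$, and invertibility follows from the Fredholm alternative.

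*(iii) If $\theta>0$, then $q<\theta$ on all of $[0,\infty]$.* The imaginary part of Eq. (3.5) is

$$
q=|\lambda|\,K\big(e^{-p}\sin(\theta-q)\big),
\tag{3.8}
$$

so $q$ is nondecreasing. If $q(\infty)=\theta$, then $d=\theta-q$ satisfies $0\le d(x)\le\text{const}\int_x^\infty m\,d\;dx'$. Gronwall's inequality gives $d\equiv0$, which contradicts $d(0)=\theta$.

Now follow the solution outward along the ray, starting from $\Theta=0$. By (ii), it continues analytically past any admissible point. By (iii), the nearby solutions still have $0<\theta-q<\pi$. Equation (3.8) then gives $q\ge0$, so they are admissible. For $\theta=0$ they simply stay real.

The branch cannot end at a finite $|\lambda|$. By (i) and compactness, a subsequence would converge there to an admissible solution, and (ii) would continue the branch through it.

Complex conjugation covers the lower half plane, and the cut plane is star-shaped about the origin. We conclude that $\Theta$ and $E$ are analytic on $\mathbb C\setminus(-\infty,-\lambda_0]$. Moreover, $0\le\operatorname{Im}\Theta\le\arg\lambda$ in the upper half plane.

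### 3.3 Unitarity and the saturation radius

For $\lambda>0$, $\Theta$ is real and nondecreasing in $x$. Keeping only $x'<x_1$ in Eq. (3.5) gives

$$
\Theta(x_1)\,e^{\Theta(x_1)}\ge N\equiv\lambda/a^2 .
$$

The solution of $ye^y=N$ satisfies $y\le\ln(1+N)$ and $e^{-y}=y/N$. Therefore

$$
e^{-\Theta(x)}\le\frac{\ln(1+N)}N\quad(x\ge x_1),\qquad 0<E(\lambda)\le\frac{\ln(1+N)}N .
\tag{3.9}
$$

In the upper half plane, $\operatorname{Im}E=-\int e^{-p}\sin q\,d\mu\le0$.

We now use the standard characterization of Stieltjes functions [14]. Suppose a function is analytic off the negative axis, nonnegative on the positive axis, and has nonpositive imaginary part in the upper half plane. Then it equals $c+\int_{[0,\infty)}d\varrho(u)/(u+\lambda)$, with $c\ge0$ and $\varrho$ a positive measure.

For $E$, Eq. (3.9) gives $c=0$, and analyticity in the disc confines $\varrho$ to $u\ge\lambda_0$. Since $E(0)=1$, the measure $d\nu=d\varrho/u$ has unit mass. Integrating Eq. (3.7),

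$$
F=F_0+\int\ln\Big(1+\frac\lambda u\Big)\,d\nu(u).
\tag{3.10}
$$

It remains to identify the constant in Eq. (1.2). By Eqs. (3.7) and (3.9), $F-\ln\lambda$ has a finite limit $C$ as $\lambda\to+\infty$. Monotone convergence gives $C=F_0-\int\ln u\,d\nu$, which turns Eq. (3.10) into Eq. (1.2).

To see that $C$ is universal, take two profiles $m^{(0)},m^{(1)}$ within a common radius $a$, and interpolate linearly between them. Each interpolating function is nonincreasing and satisfies Eq. (3.1), which is all we have used. Equations (3.6) and (3.9) give

$$
|F^{(1)}-F^{(0)}|\le a^2\big(M^{(0)}+M^{(1)}\big)\frac{\ln(1+N)}N\longrightarrow0 .
$$

Setting $\lambda=-i\tau$ in Eq. (3.10), we arrive at

$$
\boxed{\;|S|^2=\exp\Big[-\frac{2Gs}{\hbar}\int\arctan\Big(\frac{R^2Y}{\pi u}\Big)\,d\nu(u)\Big]\;}
\tag{3.11}
$$

The elastic probability is at most one, decreases strictly with $Y$, and tends to $e^{-\pi Gs/\hbar}$ for every pair of profiles. The H diagram alone would make it decay exponentially in $Y$ without limit.

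The approach to this limit is uniform in the profiles. We have $F-C-\ln\lambda=\int\ln(1+u/\lambda)\,d\nu$, and $|\ln(1+iy)|\le\sqrt2\ln(1+y)$ for $y>0$. The remainder at $\lambda=-i\tau$ is thus at most $\sqrt2$ times its value at $\lambda=\tau$, which is $\int_\tau^\infty E\,d\lambda/\lambda$. With Eq. (3.9),

$$
\Big|F-C-\ln\tau+\frac{i\pi}2\Big|\le\sqrt2\left[\frac{a^2}\tau\ln\Big(1+\frac\tau{a^2}\Big)+\ln\Big(1+\frac{a^2}\tau\Big)\right].
\tag{3.12}
$$

Hence

$$
r_s=\sqrt\tau=R\sqrt{Y/\pi}
\tag{3.13}
$$

plays the role of a saturation radius. For $r_s\gg a$, the eikonal loses all dependence on the size and shape of the sources. In particular, the resummed eikonal has a finite limit for a head-on collision of point sources, although $F_0$ diverges there.

### 3.4 A particle and a ring

For a ring of unit radius, $m=1$ on $x<1$ and vanishes beyond. Expanding $\Theta=\sum_n\lambda^n\Theta_n$ in Eq. (3.4), we find for $x\le1$

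$$
\Theta_1=x(1-\ln x),\qquad \Theta_2=\tfrac54x^2-\tfrac12x^2\ln x-2x,\qquad \Theta_3(1)=\tfrac{91}{108}.
$$

Equation (3.7) then gives

$$
F=\lambda-\tfrac58\lambda^2+\tfrac{95}{162}\lambda^3+\dots
$$

This provides a check of Eq. (2.5), which here reads

$$
F_3=\tfrac12\int_0^1\Theta_2'^2\,dx+\tfrac16\int_0^1\Theta_1^3\,\frac{dx}x=\tfrac{23}{54}+\tfrac{13}{81}=\tfrac{95}{162}.
$$

## 4 Point particles: from the H diagram to the triple-H diagram

### 4.1 The first step of the evolution

Place the particles at $z=0$ and $z=1$, and define

$$
w=1-z,\qquad A_0=L_0\equiv\ln|z|^2,\qquad B_0=L_1\equiv\ln|w|^2 .
$$

For a general profile $B$, let $\beta$ be $B$ minus its first-order Taylor polynomial at the origin. Then $J(A_0,B)=\bar\partial(-\bar\partial\beta/z^2)$, and so

$$
\partial^2\psi=-\beta/z^2 .
\tag{4.1}
$$

This subtracted profile also governs the radiation amplitudes of [15]. For $B_0$ it is $\beta=L_1+z+\bar z$. Integrating Eq. (4.1), and using the reflection $z\to\bar w$ that exchanges the particles, gives

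$$
\bar\partial\tilde\psi=g-1+c,\qquad \partial\tilde\psi=1-k-c,\qquad g=\frac{\bar wL_1+z+\bar z}{\bar z},\qquad k=\frac{zL_0+w+\bar w}{w},
\tag{4.2}
$$

with $c$ a constant. Hence $\tilde\phi=\partial g=(\bar z-z)/(\bar zw)$. The angular average of $|\phi|^2$ is $2\min(1,1/\sigma)$, so

$$
F_1=1+\ln\ell^2 .
$$

Restoring $b$, this is $\operatorname{Im}2\delta=(4G^3s^2Y/\pi\hbar b^2)\,[\ln(\ell^2/b^2)+1]$. It is the ACV result [3], with their cutoff $L^2=\ell^2/e$, and it confirms the normalization of $\lambda$.

Varying Eq. (2.2) with respect to $B$ gives

$$
A_1=\operatorname{Re}\,\partial^{-1}\big(\bar\partial\tilde\psi\,\partial^2A_0-\partial\tilde\psi\,\Delta A_0\big).
$$

For $c=0$ this integrates to

$$
A_1=\Big|\frac wz\Big|^2L_1-L_0+\frac1z+\frac1{\bar z},\qquad B_1(z)=A_1(w).
\tag{4.3}
$$

Away from the sources,

$$
\partial A_1=-\frac g{z^2},\qquad \bar\partial B_1=\frac k{\bar w^2},\qquad \Delta A_1=\frac{L_1+z+\bar z}{|z|^4}.
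$$

A nonzero $c$ adds the translation $c(\partial+\bar\partial)A_0$ to $A_1$. Homogeneity of $\mathcal H$ requires $2F_1=A_1(1)=2+2c$, so $c=\ln\ell^2$.

We now choose $\ell=1$. The poles in Eq. (4.3) cancel, and $A_1$ is only logarithmically singular at the origin. Near the other particle, $B_1=2+2z+2\bar z+O(|z|^2\ln|z|)$. Every current below is then the derivative of a locally integrable function, and no short distance regulator is needed.

### 4.2 Transverse integrals

To split integrals into pieces, we use finite parts. We cut out discs of radius $\eta$ around $0$ and $1$, restrict to $|z|<1/\eta$, and denote by $[f]$ the term of $\langle f\rangle$ free of powers and logarithms of $\eta$. For $\ell=1$ we have $(J,\tilde J)=[\phi\tilde\phi]$. Total derivatives reduce to the constant terms of circle averages, as in the residue method of [16].

Partial fractions reduce the integrands to the basis

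$$
(e_1,e_2,e_3,e_4)=\Big(\frac1z,\frac1w,\frac1{z^2},\frac1{w^2}\Big).
$$

For example, $1/(z^2w^2)=2e_1+2e_2+e_3+e_4$. The complex Euler beta integral gives

$$
\langle|z|^{2\xi}|w|^{2\chi}e_i\bar e_j\rangle=\gamma_i\gamma_j\Big(\frac1{\xi\chi(\xi+\chi)}+2\zeta_3+\dots\Big),
\qquad
\gamma=\Big(\chi,\ \xi,\ -\frac{\chi(\xi+\chi)}{1-\xi},\ -\frac{\xi(\xi+\chi)}{1-\chi}\Big).
\tag{4.4}
$$

The omitted terms affect only products of four or more logarithms. Subtracting the poles in $\xi$, $\chi$ and $\xi+\chi$ leaves the generating function of the finite parts. Its derivatives give the symmetric matrices $[f\,e_i\bar e_j]$:

| $f$ \ $ij$ | 11 | 12 | 22 | 13 | 23 | 14 | 24 | 33 | 34 | 44 |
|---|---|---|---|---|---|---|---|---|---|---|
| $1$ | 0 | 0 | 0 | 0 | −1 | −1 | 0 | 0 | 0 | 0 |
| $L_0$ | 0 | 0 | 0 | 0 | −1 | 0 | −1 | 0 | 1 | 1 |
| $L_0^2$ | 0 | 0 | $4\zeta_3$ | 0 | −2 | 0 | 0 | 0 | 2 | 4 |
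| $L_0L_1$ | 0 | $2\zeta_3$ | 0 | −1 | 0 | 0 | −1 | 2 | 2 | 2 |
| $L_0^2L_1$ | 0 | 0 | 0 | −2 | $-4\zeta_3$ | $-4\zeta_3$ | $-4\zeta_3$ | 6 | 4 | 6 |

The rows with $L_0\leftrightarrow L_1$ follow by exchanging $1\leftrightarrow2$ and $3\leftrightarrow4$. We also need $[L_1/\bar z^2]=-1$, which follows from the angular average $-\frac12\min(1,\sigma^{-2})$.

Four combinations will appear. We list the contribution of each monomial in the logarithms:

| Integral | $L_0^2L_1$ | $L_0^2$ | $L_0L_1$ | $L_0$ | $L_1$ | $1$ | Sum |
|---|---|---|---|---|---|---|---|
| $U_0=[gk/(z^2\bar w^2)]$ | | | $4\zeta_3$ | −2 | −2 | −2 | $4\zeta_3-6$ |
| $U_1=[k\,\Delta A_1/\bar w^2]$ | | | $8\zeta_3-2$ | −3 | −1 | −4 | $8\zeta_3-10$ |
| $U_2=[k^2\Delta A_1/\bar w^2]$ | $10-16\zeta_3$ | $12-8\zeta_3$ | $24\zeta_3-4$ | −8 | −2 | −8 | $0$ |
| $U_3=[gk\,\partial g/(z^2\bar w^2)]$ | | | $4\zeta_3-2$ | −2 | −2 | 0 | $4\zeta_3-6$ |

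### 4.3 The double-H diagram

Equation (2.4) gives

$$
F_2=-\tfrac12\langle\partial A_1\bar\partial B_1\rangle=\tfrac12U_0=2\zeta_3-3 .
\tag{4.5}
$$

We compare this with the computation of [6] in $D=4-2\epsilon$. Put $y=b^2$ and $\Gamma=\Gamma(1-\epsilon)$, suppress the common renormalization scale, and let a dot denote $d/dy$. The lower orders are

$$
y\dot F_0=\Gamma y^\epsilon,\qquad F_1=\Gamma^3y^{3\epsilon-1}\big(-1/\epsilon+2+O(\epsilon^2)\big).
$$

The divergent part of $\mathcal H$ is $Z|P|^2$. The choice $Z=\Gamma(1-1/\epsilon)$ makes the remainder $F_1^{\rm fin}=F_1-Zy\dot F_0^2$ agree with our $\ell=1$ scheme. The argument leading to Eq. (2.7) then gives

$$
F_2^{\rm dim}=F_2+2Zy\dot F_0\dot F_1^{\rm fin}+Z^2y\dot F_0\,\frac d{dy}\big(y\dot F_0^2\big)+O(\epsilon).
$$

At $y=1$ we have $\dot F_1^{\rm fin}=\Gamma^3(-2+4\epsilon+O(\epsilon^2))$, and therefore

$$
F_2^{\rm dim}=-e^{5\gamma_E\epsilon}\Big(\frac1{\epsilon^2}-\frac8\epsilon+20+\frac52\zeta_2-2\zeta_3\Big)+O(\epsilon).
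\tag{4.6}
$$

Multiplied by $-\alpha\lambda^2$, this reproduces Eq. (26) of [6], including its finite part.

### 4.4 The triple-H diagram

Using the reflections $z\to w$ and $z\to\bar z$, Eq. (2.5) becomes

$$
F_3=\tfrac16(2T_1+T_2+T_3),
\tag{4.7}
$$

where

$$
T_1=\big(J(A_0,B_1),\tilde J(A_0,B_1)\big),\quad
T_2=\big(J(A_1,B_1),\tilde J(A_0,B_0)\big),\quad
T_3=\big(J(A_1,B_0),\tilde J(A_0,B_1)\big).
$$

**The integral $T_1$.** We use the identity

$$
\partial^2\psi\,\bar\partial^2\tilde\psi-\phi\tilde\phi=\partial(\partial\psi\,\bar\partial^2\tilde\psi)-\bar\partial(\partial\psi\,\tilde\phi).
$$

By Eq. (2.6), $\partial\psi\simeq-P\ln|z|^2+\bar P\bar z/z$ at infinity, so the right side integrates to $-2|P|^2$. Here $P=-\partial B_1(0)=-2$. Equation (4.1) now gives

$$
T_1=8+[\beta^2/|z|^4],\qquad \beta=B_1-2(1+z+\bar z).
$$

Write $B_1=|z/w|^2L_0+v$ with $v=1/w+1/\bar w-L_1$. The first table gives

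$$
\Big[\frac{L_0^2}{|w|^4}\Big]=4,\qquad
\Big[\frac{L_0v}{|zw|^2}\Big]=-4\zeta_3-2,\qquad
\Big[\frac{v^2}{|z|^4}\Big]=-4,\qquad
\Big[\frac{B_1(1+z+\bar z)}{|z|^4}\Big]=-3 .
$$

The term $(1+z+\bar z)^2/|z|^4$ has zero finite part. Hence

$$
T_1=8+4-(8\zeta_3+4)-4+12=16-8\zeta_3 .
\tag{4.8}
$$

**The integral $T_2$.** Moving the bracket in Eq. (2.1) onto $\tilde\psi$,

$$
T_2=\big\langle\bar\partial B_1\,(\partial\tilde\psi\,\Delta A_1-\bar\partial\tilde\psi\,\partial^2A_1)\big\rangle .
$$

Insert $\partial\tilde\psi=(2-k)-1$ and $\bar\partial\tilde\psi=g-1$. The two constants contribute $\langle(\bar\partial-\partial)A_1\,\Delta B_1\rangle$, which vanishes under $z\to\bar z$. Both $2-k$ and $g$ vanish at the origin, so no contact terms remain.

Since $-g\,\partial^2A_1=\partial(g^2/z^2)-g\,\partial g/z^2$, we have

$$
T_2=2U_1-U_2-U_3+\Big[\frac k{\bar w^2}\,\partial\Big(\frac{g^2}{z^2}\Big)\Big].
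$$

Integrate the last term by parts. The bulk term equals $-U_2$ by the reflection $z\to\bar w$. Near $z=1$, the function $k/\bar w^2$ contains $1/\bar w$ with unit coefficient, which gives the boundary term $g(1)^2=4$. Thus

$$
T_2=2U_1-2U_2-U_3+4=12\zeta_3-10 .
\tag{4.9}
$$

**The integral $T_3$.** Let $\phi_a=\Delta^{-1}J(A_1,B_0)$ and $\tilde\phi_b=\Delta^{-1}\tilde J(A_0,B_1)$. Equation (4.1) and its reflections give

$$
\bar\partial\phi_a=-\frac{\partial A_1+2}{\bar w^2},\qquad
-\bar\partial\tilde\phi_b=\Xi\equiv\frac{L_0}{w^2\bar z\bar w}+\frac1{w\bar z^2\bar w}+\frac{w^{-2}-2}{\bar z^2}.
\tag{4.10}
$$

To integrate the first equation, we introduce

$$
X=\tfrac12L_1(L_1-L_0)-2iD(z),\qquad \partial X=\frac{L_0-L_1}w,\qquad \bar\partial X=-\frac{L_1}{\bar z\bar w},
$$

where $D$ is the Bloch–Wigner dilogarithm. The function $X$ vanishes at $0$ and $\infty$, and $X-\frac12L_1^2$ vanishes at $1$. Then $\phi_a=\bar\partial V$ with

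$$
V=-\frac{\bar zX}{z^2}+\frac{\bar z}z(L_0-L_1)-\bar z\Big(\frac2z+\frac1{z^2}\Big)+\frac{L_1^2}{2z^2}+\Big(2-\frac1{z^2}\Big)L_1-\frac1z .
\tag{4.11}
$$

Indeed, differentiating twice reproduces Eq. (4.10), the singularities of $V$ at $0$ and $1$ cancel, and $\bar\partial V$ decays at infinity.

At infinity, $V\simeq2\ln|z|^2-2\bar z/z$ and $z\tilde\phi_b\simeq2-2z/\bar z$. Integration by parts therefore gives

$$
T_3=4+[V\Xi].
$$

The last five terms of Eq. (4.11) contain only logarithms. By Sec. 4.2, they contribute to $[V\Xi]$, in order,

$$
2+2\zeta_3,\qquad 8,\qquad -4\zeta_3,\qquad 9-8\zeta_3,\qquad 3 .
\tag{4.12}
$$

For the first term, we write

$$
\frac{\bar z\,\Xi}{z^2}=\partial\Big(\frac{p_1}{\bar z}+\frac{p_2}{\bar w}\Big)+\frac{2L_0}{zw\bar w},
\qquad p_1=3(L_0-L_1)+\frac1w,\qquad p_2=\frac{L_0}w-\frac{L_0+2}z .
$$

The last piece drops out against $X$. To see this, split $1/(zw)=1/z+1/w$.

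- In $[XL_0/|w|^2]$, the dilogarithm is odd under $z\to\bar z$, and the logarithmic terms vanish by the table.
- In $[XL_0/(z\bar w)]$, use $X=\frac12L_1^2-L_0L_1-Q$, where $Q=2iD-\frac12L_0L_1$ satisfies $\bar\partial Q=L_0/\bar w$. The logarithmic terms again vanish. What remains is $-[\bar\partial(Q^2/2z)]=0$.

The total derivative can be moved onto $X$, and the boundary terms have no constant part. This leaves

$$
-\Big[\frac{\bar zX\,\Xi}{z^2}\Big]=\Big[\frac{L_0-L_1}w\Big(\frac{p_1}{\bar z}+\frac{p_2}{\bar w}\Big)\Big]=(1-12\zeta_3)+(1-2\zeta_3).
\tag{4.13}
$$

Adding the boundary term to Eqs. (4.12) and (4.13),

$$
T_3=28-24\zeta_3 .
\tag{4.14}
$$

**The result.** Equation (4.7) now gives $F_3=(25-14\zeta_3)/3$ at $\ell=|b|=1$.

To restore the scales, write $F_n=f_n(\Lambda)/|b|^{2n}$ with $\Lambda=\ln(\ell^2/|b|^2)$. Equation (2.7) becomes

$$
f_1'=1,\qquad f_2'=-2(f_1+f_1'),\qquad f_3'=(f_1+f_1')^2-2(2f_2+f_2').
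$$

The first two equations give

$$
f_1=\Lambda+1,\qquad f_2=-\Lambda^2-4\Lambda+2\zeta_3-3 .
\tag{4.15}
$$

The third gives the leading logarithm of the classical eikonal at 7PM:

$$
\boxed{\;\operatorname{Im}2\delta\Big|_{G^7Y^3}=-\frac{64\,G^7s^4Y^3}{\pi^3\hbar\,|b|^6}\left(\frac53\Lambda^3+12\Lambda^2+(24-8\zeta_3)\Lambda+\frac{25-14\zeta_3}3\right)\;}
\tag{4.16}
$$

This term is purely imaginary. It can be converted to dimensional regularization as in Sec. 4.3, using the lower orders expanded further in $\epsilon$.

## 5 Summary and loose ends

The classical part of gravitational BFKL evolution is a Hamilton–Jacobi problem for two shockwave profiles. For coaxial sources, it reduces to the single differential equation (3.4), which holds to all orders in both sources. By Eq. (3.10), the multi-H series has a finite radius of convergence, but its singularities lie on the negative $\lambda$ axis and are never met at physical rapidities. The evolution approaches a universal limit, and the emergent scale is $R\sqrt{Y/\pi}$. This answers, for coaxial collisions at leading logarithmic accuracy, the question raised in [2].

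Several points remain open. For point particles at $b\neq0$, we have extended the series by one order but have not summed it. We have not found $C$ in closed form. The limiting probability $e^{-\pi Gs/\hbar}$ has the same parametric form as the suppression in the collapse region of the reduced action model [10,11], but our derivation does not establish a connection with black hole formation.

The approximation itself also has limits. The leading logarithms are the limit $Y\to\infty$ at fixed $R^2Y/a^2$, with $Y$ treated as an independent parameter. Graviton rescattering lies beyond this accuracy, and it suppresses emission at frequencies above $1/R$ [15], so the rapidity interval available in a real collision may be shorter. Finally, $|S|^2$ is an exclusive probability. In the waveform, the leading logarithms are known to cancel through four loops [7,8], so extending the resummation to that observable will require the next order in the logarithms.
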